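\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eps{\varepsilon}
\newcommand\ga{\gamma}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\ph{\varphi}
\newcommand\dd{\,\mathrm d}
\newcommand\e{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbf E}
\newcommand\mc{\mathcal}
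\newcommand\Tr{\operatorname{Tr}}
\newcommand\HS{\mathrm{HS}}
\newcommand\dist{\operatorname{dist}}
\renewcommand\hat{\widehat}

\begin{document}

\title[Rigidity of the Two-Dimensional Anderson Hamiltonian]{Closed Geodesics and the Rigidity of the Two-Dimensional Anderson Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spectrum of the Anderson Hamiltonian $-\Delta+V+\xi$, where $\xi$ is a two-dimensional white noise of any strength, is number rigid in the sense of Ghosh and Peres on every closed surface of constant curvature, and on rectangles with Dirichlet or Neumann boundary conditions.

In dimension two, the removal of an eigenvalue and a shift in the mean of the noise have the same effect on smooth linear statistics. This defeats the semigroup criterion used in dimension one. We show that it is the only obstruction, and we remove it by recovering the mean of the noise from the oscillations that closed geodesics produce in the spectrum. On hyperbolic surfaces this uses geodesics of diverging length, together with an incidence estimate for their equidistant curves.
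\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General Setup and Main Result}

Let $M$ be a compact surface, let $V\in L^2(M)$ be real and deterministic, and let $\xi$ be a real white noise on $M$ with variance $\sigma^2>0$. After renormalization, the Anderson Hamiltonian
\[\hat H=-\Delta+V+\xi\]
has a discrete spectrum $\la_1\leq\la_2\leq\cdots$. Suppose that the eigenvalues in a set $B\subset(-\infty,c]$ are hidden, and that the others are shown to us without their labels. Can we tell how many are hidden? If so, then the spectrum is called number rigid \cite{GP}.

Our main result, {\bf Theorem \ref{thm:main}}, says that we can when $M$ is a flat torus, a rectangle, a round sphere, or any closed hyperbolic surface. It holds for every $V$ and every $\sigma$. Along the way we prove {\bf Theorem \ref{thm:obstruction}}, which is valid on every closed Riemannian surface: The visible eigenvalues determine
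\begin{equation}\label{eq:sum}
\#\{j:\la_j\in B\}+\frac1{4\pi}\int_M\xi .
\end{equation}
Most of the work consists of separating the two terms of this sum.

\subsection{Motivation}

The study of number rigidity for general random Schr\"odinger operators was begun by Gaudreau Lamarre, Ghosal, and Liao \cite{GGL}. They treated one-dimensional operators with Gaussian noise, and they proposed operators on $\R^d$ with $d\geq2$ as a subject for further work. Rigidity has since been proved for the stochastic Airy operator \cite{GGLL} (the determinantal case is due to Bufetov \cite{Bufetov}), for operators on graphs \cite{GGL2}, and for certain operators with heavy-tailed noise \cite{Djellouli}. Our starting point is Gaudreau Lamarre's paper \cite{GL}, which proves it for one-dimensional operators with matrix white noise, including the multivariate stochastic Airy operator.

In dimension two, small-time asymptotics and covariance estimates for $\Tr[\e^{-t\hat H}]$ are given in \cite{GLP,DGL}. To our knowledge, number rigidity has not been proved before for any Schr\"odinger operator with white noise in dimension greater than one.

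\subsection{Proof Method and Past Results}

The discussion in this subsection is informal.

\subsubsection{Difficulty: The Constant Mode of the Noise}

The criterion used in \cite{GGLL,GL} requires $\Tr[\e^{-t\hat H}]$ to decorrelate from $\Tr[\e^{-s\hat H}]$ as $t\to0$. Write $\xi(1)=\int_M\xi$. Adding a constant to $\xi$ translates the spectrum, so Gaussian integration by parts and Weyl's law give
\[\mathbf{Cov}\big[\Tr[\e^{-t\hat H}],\xi(1)\big]=-\sigma^2t\,\E\Tr[\e^{-t\hat H}]\approx-\frac{\sigma^2|M|}{4\pi}.\]
All of the heat traces thus share a fluctuation of order one, and averaging over $t$ does not remove it.

Such a fluctuation can really destroy rigidity. Consider the points $j+Z+Z_j$, $j\geq1$, where $Z,Z_1,Z_2,\ldots$ are independent standard Gaussians. Deleting the point with $j=1$ has the same effect in law as replacing $Z$ by $Z+1$, so this process is not rigid. Like the spectrum of $\hat H$, it has constant density and a common Gaussian shift. A proof of rigidity has to use a feature of $\hat H$ that this example lacks.

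\subsubsection{Recovering the Constant Mode from Closed Geodesics}

That feature is the oscillation of the density of states. For suitable functions $f$ that live at high energy, we show that
\[\Tr f(\hat H)\approx\text{constant}+\int_M\xi(x)\,f'(-\Delta)(x,x)\dd x .\]
We then need functions $f$ that vanish at low energy and for which the diagonal $f'(-\Delta)(x,x)$ tends weakly in $L^2$ to a nonzero constant. When $M$ is a quotient of the Euclidean or hyperbolic plane by a group $\Gamma$, the diagonal has the form $\sum_{\ga\in\Gamma}g(d(x,\ga x))$. On a torus we concentrate $g$ at the length of one translation.

On a hyperbolic surface, closed geodesics are isolated. A spike of $g$ of width $1/K$ at the length of one of them only sees the noise in a tube of width $K^{-1/2}$, and it also picks up non-closed geodesic loops of the same length. We therefore use all lengths in $[T,T+1]$ at once, with $K=\e^{2T}$. The tubes then have total area of order one. The unwanted loops contribute $O(1/T)$, because there are only about $\e^T/T$ closed geodesics. The lengths may cluster in ways that we cannot control, so we select the spikes by a greedy rule that bounds a one-sided Riesz potential of $g$. The same bound controls the tangencies between level curves of the functions $d(x,\ga x)$, and this gives the $L^2$ estimate.

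\subsubsection{Past Results}

The link between spectra and closed geodesics goes back to Selberg \cite{Selberg}; see also \cite{DG}. For smooth potentials, integrals over closed geodesics appear as spectral invariants in \cite{GK,ERT}, and eigenvalue clusters on spheres are studied in \cite{Weinstein}. The use of linear statistics to prove rigidity is due to Ghosh and Peres \cite{GP}, and the idea of averaging them over scales comes from \cite{HS,GGLL}. Matrix concentration inequalities were applied to weak random potentials in \cite{BDH}. Our incidence estimate follows the pattern of C\'ordoba's $L^2$ argument \cite{Cordoba}, and it is related to the projection theorem of \cite{LL}.

\subsection{Other Geometries}

Our proof does not cover variable curvature or general planar domains.

\begin{problem}
Is the spectrum of $\hat H$ number rigid on every closed surface and on every bounded planar domain?
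\end{problem}

For closed surfaces, Theorem \ref{thm:obstruction} reduces this to the recovery of the single Gaussian variable $\xi(1)$.

\subsection{Organization}

We state our results in Sections \ref{sec:res1} and \ref{sec:res2}. In Section \ref{sec:construction} we construct the spectrum, with a rate of convergence. In Section \ref{sec:expansion} we expand its linear statistics and prove Theorem \ref{thm:obstruction}. We prove Theorem \ref{thm:main} in Section \ref{sec:main}, except for the hyperbolic estimates, which occupy Section \ref{sec:hyp}.

\section{Main Results Part 1. Construction of the Spectrum}\label{sec:res1}

\begin{assumption}\label{ass:M}
Either $M$ is a smooth, closed, connected Riemannian surface, or $M$ is a planar rectangle or triangle whose angles are all of the form $\pi/n$. On a polygon we impose the Dirichlet condition on the whole boundary, or the Neumann condition on the whole boundary. We write $H=-\Delta$, and we single out three cases.
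\begin{itemize}
\item {\bf Case 1:} $M$ is a flat torus, a flat Klein bottle, or one of these polygons.
\item {\bf Case 2:} $M$ is closed and has curvature $-1$.
\item {\bf Case 3:} $M$ is closed and has curvature $+1$.
\end{itemize}
\end{assumption}

Any other constant curvature reduces to $\pm1$ by scaling.

\begin{definition}
Let $q_\eps$ be the heat semigroup of $M$, with the Neumann condition if $M$ is a polygon. For $\eps\in\{2^{-n}:n\geq1\}$, let
\[\hat H_\eps=H+W_\eps,\qquad W_\eps=q_\eps(V+\xi)+c_\eps,\qquad c_\eps=\frac{\sigma^2}{4\pi}\log\frac1\eps .\]
\end{definition}

\begin{proposition}\label{prop:construction}
Let Assumption \ref{ass:M} hold. There is $\theta>0$ such that, almost surely, the limits $\la_j=\lim_{\eps\to0}\la_j(\hat H_\eps)$ exist, $\liminf_j\la_j/j>0$, and
\begin{equation}\label{eq:rate}
\max_{j\leq\eps^{-\theta}}|\la_j(\hat H_\eps)-\la_j|\leq\eps^\theta\qquad\text{for all small enough }\eps.
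\end{equation}
\end{proposition}

\begin{remark}
The Anderson Hamiltonian is constructed as a limit of such operators in \cite{AC,Labbe,CvZ,Mouzard,BDM}. The $\la_j$ are its eigenvalues, up to a deterministic additive constant that depends on the regularization. We prove Proposition \ref{prop:construction} directly because we need the rate \eqref{eq:rate}.
\end{remark}

\section{Main Results Part 2. Rigidity}\label{sec:res2}

\begin{definition}
Let $\mc N=\sum_j\delta_{\la_j}$. For a Borel set $B\subset\R$, let $\mc F_B$ be the completed $\sigma$-algebra generated by the restriction of $\mc N$ to $\R\setminus B$. As in \cite{GL}, we call $\mc N$ number rigid if $\mc N(B)$ is $\mc F_B$-measurable for every Borel set $B$ that is bounded above.
\end{definition}

\begin{theorem}\label{thm:obstruction}
Let Assumption \ref{ass:M} hold, and let $B$ be bounded above. Then $\mc N(B)+\xi(1)/4\pi$ is $\mc F_B$-measurable.
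\end{theorem}

\begin{corollary}\label{cor:meanzero}
Under Assumption \ref{ass:M}, the spectrum $\{\la_j-\xi(1)/|M|\}$ of the Anderson Hamiltonian with mean-zero white noise is number rigid.
\end{corollary}

\begin{theorem}\label{thm:main}
In Cases 1, 2, and 3, the point process $\mc N$ is number rigid for every $\sigma>0$ and every $V\in L^2(M)$. Moreover, $\xi(1)$ is $\mc F_B$-measurable for every $B$ that is bounded above.
\end{theorem}

\begin{remark}
By the Cameron--Martin theorem, $V+\xi$ and $\xi$ have equivalent laws. Almost-sure identities therefore pass from one to the other, and we take $V=0$ in the proofs of Proposition \ref{prop:construction} and Theorems \ref{thm:obstruction} and \ref{thm:main}.
\end{remark}

\section{Proof of Proposition \ref{prop:construction}: Construction of the Spectrum}\label{sec:construction}

\begin{notation}
Constants $C,c>0$ may change from line to line. We write $\|\cdot\|$ and $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms, $\|\cdot\|_p$ for $L^p$ norms of functions, and $\xi_\eps=q_\eps\xi$. We write $X\prec Y$ if $\E[|X|^p]^{1/p}\leq C_{p,\delta}\,\eps^{-\delta}Y$ for all $p\geq1$ and $\delta>0$, uniformly in all parameters. This relation is stable under products and under maxima of $\eps^{-C}$ terms. By the Borel--Cantelli lemma, it implies that almost surely $|X|\leq\eps^{-\delta}Y$ for all small $\eps$.
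\end{notation}

Let $\mu_j$ and $\psi_j$ be the eigenvalues and real orthonormal eigenfunctions of $H$. We use the classical bounds
\begin{equation}\label{eq:cluster}
\mu_j\sim\frac{4\pi j}{|M|},\qquad\|\psi_j\|_{C^1}\leq C(1+\mu_j),\qquad\sum_{n\leq\sqrt{\mu_j}<n+1}\psi_j(x)^2\leq C(n+1).
\end{equation}
The last one is due to H\"ormander \cite{Hormander}. On our polygons, these follow by reflecting the eigenfunctions onto a torus.

\subsection{Norms of the Noise}

\begin{lemma}\label{lem:norm}
Let $a,b$ be real functions that are bounded by $C$, and by $C\mu^{-1/2}$ for $\mu>\eps^{-10}$. We also write $a,b$ for $a(H),b(H)$, and we set
\[[a]^2=\sup_x\sum_{\mu_j\leq\eps^{-10}}a(\mu_j)^2\psi_j(x)^2 .\]
Then $\|a\xi_\eps b\|\prec\|a\|[b]+[a]\|b\|+\eps$ and $\|a\xi_\eps b\|_{\HS}\prec(1+[a])(1+[b])$.
\end{lemma}

\begin{proof}
We have $\|\xi_\eps\|_\infty\leq C\eps^{-1/2}\|\xi_{\eps/2}\|_2\prec\eps^{-1}$. The part of $a$ above $\eps^{-10}$ has operator norm $O(\eps^5)$ and Schatten $4$-norm $O(\eps^{5/2})$, while $a$ itself has Schatten $4$-norm at most $C(1+[a])$. The same holds for $b$. By H\"older's inequality, we may therefore assume that $a$ and $b$ vanish above $\eps^{-10}$.

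Now $X=a\xi_\eps b$ is a Gaussian matrix of dimension $O(\eps^{-10})$. Let $(\phi_i)$ be a real orthonormal eigenbasis of $q_\eps$. Since $0\leq q_\eps\leq1$,
\[\E[\xi_\eps b^2\xi_\eps]\leq\sigma^2\sum_i\phi_ib^2\phi_i\leq\sigma^2[b]^2,\]
because the middle sum is the operator of multiplication by the diagonal of the kernel of $b^2$. Hence $\E XX^*\leq\sigma^2[b]^2a^2$, and likewise $\E X^*X\leq\sigma^2[a]^2b^2$. The second claim follows by taking the trace, since all moments of a Gaussian norm are comparable. The first follows from \cite[Theorem 1.5]{Tropp}: A centered Gaussian $n\times n$ matrix satisfies $\mathbf P[\|X\|\geq t]\leq2n\e^{-t^2/2v}$, where $v=\max\{\|\E XX^*\|,\|\E X^*X\|\}$.
\end{proof}

\subsection{Convergence of the Eigenvalues}

\subsubsection{Step 1. A Form Bound}

Fix $\delta\in(0,1)$ and take $a=(H+\eps^{-\delta})^{-1/2}$. By \eqref{eq:cluster}, $[a]^2\leq C\log(1/\eps)$, so $\|aW_\eps a\|\prec\eps^{\delta/2}$. Thus, almost surely,
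\begin{equation}\label{eq:form}
\pm W_\eps\leq\tfrac12(H+\eps^{-\delta})\qquad\text{for all small }\eps.
\end{equation}

\subsubsection{Step 2. Reduction to a Matrix}

Let $\Lambda=\eps^{-4\theta}$, with $\theta$ small. Let $P=\mathbf 1_{\{H\leq\Lambda^2\}}$, $Q=1-P$, and $G=(H+1)^{-1}$. For $\eps'\in\{\eps,\eps/2\}$, Lemma \ref{lem:norm} gives
\[\|G^{1/2}QW_{\eps'}QG^{1/2}\|\prec\Lambda^{-1}\qquad\text{and}\qquad\|G^{1/2}Q\xi_{\eps'}P\|\prec1 .\]
The following therefore holds almost surely, for small $\eps$ and all $|\la|\leq\Lambda$. The operator $Q(\hat H_{\eps'}-\la)Q$ is positive on the range of $Q$, and its Schur complement in $\hat H_{\eps'}-\la$ is within $\Lambda^{-1/2}$ in norm of $S_{\eps'}-\la$, where
\[S_{\eps'}=P\big(H+\xi_{\eps'}+\xi_{\eps'}GP\xi_{\eps'}+c_{\eps'}-\xi_{\eps'}G\xi_{\eps'}\big)P .\]
This Schur complement has as many negative eigenvalues as $\hat H_{\eps'}-\la$. By \eqref{eq:form}, the first $\Lambda^{1/2}$ eigenvalues of $\hat H_{\eps'}$ lie in $[-\Lambda/2,\Lambda/2]$. Consequently,
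\begin{equation}\label{eq:schur}
|\la_j(\hat H_{\eps'})-\la_j(S_{\eps'})|\leq\Lambda^{-1/2},\qquad j\leq\Lambda^{1/2}.
\end{equation}

\subsubsection{Step 3. Comparison of the Two Matrices}

Let $\psi,\psi'$ be two of the $\psi_j$ in the range of $P$. Since $\|(1-q_\eps)h\|_2\leq\sqrt\eps\|\nabla h\|_2$, we have $\langle\psi,(\xi_\eps-\xi_{\eps/2})\psi'\rangle\prec\Lambda^C\sqrt\eps$. This controls the second and third terms of $S_{\eps'}$.

The centered part of $\langle\psi,\xi_\eps G\xi_\eps\psi'\rangle$ is a second Wiener chaos with kernel $q_\eps\psi G\psi'q_\eps$. It changes by $\prec\Lambda^C\sqrt\eps$ when $\eps$ is halved, because
\[\|(1-q_\eps)\psi G\|_{\HS}^2\leq C\|\psi\|_{C^1}^2\sum_j\frac{\min\{1,\eps(1+\mu_j)\}}{(1+\mu_j)^2}\leq\Lambda^C\eps\log\frac1\eps .\]
The mean is $\sigma^2\iint q_{2\eps}(x,y)G(x,y)\psi(x)\psi'(y)\dd x\dd y$. Recall that $|G(x,y)|\leq C(1+|\log d(x,y)|)$. Moreover, $G(x,y)+\frac1{2\pi}\log d(x,y)$ is Lipschitz in $y$ near $x$, with constant $C$ on a closed surface and $C/\dist(x,\partial M)$ on a polygon. The points $x$ within $\eps^{1/4}$ of $\partial M$ contribute $O(\Lambda^C\eps^{1/5})$. At all other points, $q_{2\eps}(x,\cdot)$ is concentrated at distance $O(\sqrt\eps)$ from $x$, where it is Gaussian in normal coordinates up to a relative error $O(\sqrt\eps)$. The mean is therefore
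\[\int_M\big(c_\eps+m(x)\big)\psi(x)\psi'(x)\dd x+O(\Lambda^C\eps^{1/5})\]
for an integrable function $m$ that does not depend on $\eps$.

We conclude that $\|S_\eps-S_{\eps/2}\|\prec\Lambda^C\eps^{1/5}$, which is at most $\Lambda^{-1}$ if $\theta$ is small. With \eqref{eq:schur}, this gives $|\la_j(\hat H_\eps)-\la_j(\hat H_{\eps/2})|\leq3\eps^{2\theta}$ for $j\leq\eps^{-2\theta}$. Summing over dyadic $\eps$ proves the convergence and \eqref{eq:rate}. Finally, \eqref{eq:rate} and \eqref{eq:form} with $\delta=\theta/2$ and $\eps\asymp j^{-1/\theta}$ give $\la_j\geq\mu_j/2-C\sqrt j$ for large $j$. \qed

\section{Proof of Theorem \ref{thm:obstruction}: Expansion of Linear Statistics}\label{sec:expansion}

\subsection{Proof Outline}

All of our test functions are superpositions of logarithms. Let $G_z=(H-z)^{-1}$.

\begin{definition}
A sequence of complex measures $\om_K$, with $K\to\infty$, is admissible if there are $c_1,C_1>0$ such that $\om_K$ is supported in
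\[\mc Z_K=\big\{z\in\mathbb C:K^{c_1}\leq|z|\leq K^{C_1},\ \dist(z,[0,\infty))\geq\tfrac12|z|^{1/2}\big\},\]
has total variation $|\om_K|\leq K^{C_1}$, and satisfies $\int\dd\om_K=\int z\dd\om_K=0$. We then set
\[f_K(\la)=\int\log(\la-z)\dd\om_K(z)\qquad\text{and}\qquad\ph_K(x)=f_K'(H)(x,x).\]
Here $\la\geq-K^{c_1}/2$ and the logarithm is the principal one. We put $f_K(\la)=0$ for smaller $\la$.
\end{definition}

Given an admissible sequence, we fix a large constant $A$ and let $\eps$ be the dyadic number in $(K^{-A}/2,K^{-A}]$. The relation $\prec$ then hides a factor $K^{o(1)}$. For $n\geq2$, let
\[\tau_n(z)=\Tr[(W_\eps G_z)^n]-\E\Tr[(W_\eps G_z)^n].\]

\begin{proposition}\label{prop:expansion}
Let $(\om_K)$ be admissible and let $A$ be large enough. There are an integer $N$ and constants $m_K$ such that
\begin{equation}\label{eq:expansion}
\sum_jf_K(\la_j)-m_K-\xi(q_\eps\ph_K)-\sum_{n=2}^N\frac{(-1)^{n-1}}n\int\tau_n\dd\om_K\longrightarrow0
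\end{equation}
in probability. Moreover, for $z\in\mc Z_K$ and every complex measure $\om$ on $\mc Z_K$,
\begin{equation}\label{eq:tau}
\tau_n(z)\prec|z|^{-(n-1)/4}\qquad\text{and}\qquad\int\tau_2\dd\om\prec\Big\|\int G_z(x,y)^2\dd\om(z)\Big\|_{L^2(M^2)}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Take $\om_K=\delta_{-K^2}-2\delta_{-2K^2}+\delta_{-3K^2}$. Then $f_K(\la)\to-\log\frac43$ for every $\la$. The heat kernel $p_t$ of $H$ satisfies $p_t(x,x)\leq C(1+1/t)$, and $4\pi tp_t(x,x)\to1$ as $t\to0$ at interior points. Hence
\[\ph_K(x)=\int_0^\infty p_t(x,x)\,\e^{-K^2t}(1-\e^{-K^2t})^2\dd t\longrightarrow\frac1{4\pi}\log\frac43\qquad\text{in }L^2(M).\]
The terms $\tau_n$ vanish in the limit by \eqref{eq:tau}. Since $B$ contains finitely many eigenvalues, we obtain the limit in probability
\[\sum_{\la_j\notin B}f_K(\la_j)-m_K\longrightarrow\Big(\mc N(B)+\frac{\xi(1)}{4\pi}\Big)\log\frac43 .\qedhere\]
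\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:meanzero}]
The process in the statement is independent of $\xi(1)$. By Theorem \ref{thm:obstruction} and Fubini's theorem, almost every translate of it is rigid for all the sets $(-\infty,n]$, $n\in\mathbb N$. This implies that the translate is number rigid, and hence so is the process.
\end{proof}

\subsection{Proof of Proposition \ref{prop:expansion}}

\subsubsection{Step 1. Regularization}

The two vanishing moments give $|f_K(\la)|\leq CK^{3C_1}\la^{-2}$ for $\la\geq2K^{C_1}$. Also, $|f_K'|\leq K^{C_1}$ on $[-K^{c_1}/2,\infty)$. By \eqref{eq:form} with $\delta$ small, this half-line eventually contains the spectra of $\hat H$ and of $H+tW_\eps$ for all $t\in[0,1]$. We use \eqref{eq:rate} for $j\leq\eps^{-\theta/2}$, and the linear lower bounds on the eigenvalues for larger $j$. Almost surely, for large $K$,
\[\Big|\sum_jf_K(\la_j)-\Tr f_K(\hat H_\eps)\Big|\leq CK^{3C_1}\eps^{\theta/2}.\]
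This tends to zero if $A$ is large.

\subsubsection{Step 2. The Born Series}

Let $z\in\mc Z_K$, $D=|z|^{1/2}$, $a=|H-z|^{-1/2}$, and $T_z=aW_\eps a$. If $n\leq\sqrt\mu<n+1$, then $|\mu-z|\geq c(n+D)(1+|n-D|)$. By \eqref{eq:cluster},
\[\|a\|^2\leq C/D,\qquad[a]^2\leq C\log K,\qquad a^4(x,x)\leq C/D .\]
Lemma \ref{lem:norm} and the inequality $\|aha\|_{\HS}^2\leq\Tr[a^4|h|^2]$ now give
\begin{equation}\label{eq:T}
\|T_z\|\prec D^{-1/2},\qquad\|T_z\|_{\HS}\prec1,\qquad\|aha\|_{\HS}\leq CD^{-1/2}\|h\|_2 .
\end{equation}
The first two norms change by a bounded factor when $z$ moves by $O(1)$. With probability tending to one, we thus have $\|T_z\|\leq K^{-c_1/5}$ and $\|T_z\|_{\HS}\leq K$ for all $z\in\mc Z_K$ simultaneously.

The potential $W_\eps$ is bounded and $f_K'(\la)=O(\la^{-3})$. Hence $\frac{\mathrm d}{\mathrm dt}\Tr f_K(H+tW_\eps)=\Tr[W_\eps f_K'(H+tW_\eps)]$. On the event above, we expand the resolvents and integrate over $t\in[0,1]$ to get
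\[\Tr f_K(\hat H_\eps)=\Tr f_K(H)+\int_MW_\eps\ph_K+\sum_{n\geq2}\frac{(-1)^{n-1}}n\int\Tr[(W_\eps G_z)^n]\dd\om_K .\]
We can write $G_z=aUa$ with $U$ unitary, so $|\Tr[(W_\eps G_z)^n]|\leq\|T_z\|_{\HS}^2\|T_z\|^{n-2}$. For $N$ large, the terms with $n>N$ therefore sum to $o(1)$. This proves \eqref{eq:expansion}.

\subsubsection{Step 3. Fluctuations}

The derivative of $\tau_n(z)$ in a direction $h\in L^2(M)$ is $n\Tr[(q_\eps h)G_z(W_\eps G_z)^{n-1}]$. By \eqref{eq:T}, its modulus is at most
\[CD^{-1/2}\|h\|_2\,\|T_z\|_{\HS}\|T_z\|^{n-2}.\]
The Gaussian Poincar\'e inequality gives the first bound in \eqref{eq:tau} for the second moment, and hypercontractivity extends it to all moments. The second bound follows from $\Tr[(W_\eps G_z)^2]=\iint W_\eps(x)W_\eps(y)G_z(x,y)^2\dd x\dd y$, since $q_\eps$ is a contraction and $c_\eps\leq C\log K$. \qed

\section{Proof of Theorem \ref{thm:main}: Recovering the Constant Mode}\label{sec:main}

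\subsection{Proof Outline}

By Theorem \ref{thm:obstruction}, the two assertions of Theorem \ref{thm:main} are equivalent. Cases 1 and 2 rest on the following.

\begin{proposition}\label{prop:osc}
In Cases 1 and 2, there is an admissible sequence such that:
\begin{enumerate}
\item $f_K(\la)\to0$ for every $\la\in\R$.
\item $\ph_K$ converges weakly in $L^2(M)$ to a nonzero constant.
\item If $A$ is large, then $\int\tau_n\dd\om_K\to0$ in probability for every $n\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} in Cases 1 and 2]
The variables $Y_K=\sum_{\la_j\notin B}f_K(\la_j)-m_K$ are $\mc F_B$-measurable. By Propositions \ref{prop:expansion} and \ref{prop:osc}, $Y_K-\xi(q_\eps\ph_K)\to0$ almost surely along a subsequence. The functions $q_\eps\ph_K$ converge weakly to a constant $b\neq0$. By the Banach--Saks theorem, their Ces\`aro means converge in norm along a further subsequence. The corresponding Ces\`aro means of $Y_K$ converge to $b\,\xi(1)$ in probability.
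\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in Case 3]
The spectrum of $H$ is contained in $\{n(n+1):n\geq0\}$. Let $K$ be an integer, and let $n_K$ be the number of eigenvalues of $H$ below $K^2$. The points $z=K^2\pm1$ are at distance at least $K-1$ from the spectrum, so the proof of \eqref{eq:T} applies to them. With probability tending to one, $H+tW_\eps-z$ is thus invertible for both values of $z$ and all $t\in[0,1]$. In that case $\hat H_\eps$ has exactly $n_K$ eigenvalues below each of $K^2\pm1$. By \eqref{eq:rate}, $\mc N((-\infty,K^2])=n_K$ with probability tending to one. Hence $n_K-\mc N((-\infty,K^2]\setminus B)\to\mc N(B)$ in probability.
\end{proof}

\subsection{Green's Functions and Oscillatory Measures}

In Cases 1 and 2, write $M=\Gamma\backslash X$, where $X$ is the Euclidean or the hyperbolic plane. For a polygon, $\Gamma$ is generated by the reflections in its sides. Let $z=k^2$ and $S(r)=r$ in Case 1, and let $z=k^2+\frac14$ and $S(r)=\sinh r$ in Case 2. For $\operatorname{Im}k>\frac12$,
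\begin{equation}\label{eq:images}
G_z(x,y)=\sum_{\ga\in\Gamma}\operatorname{sgn}(\ga)R_k\big(d(x,\ga y)\big).
\end{equation}
Here $\operatorname{sgn}(\ga)=-1$ if the boundary condition is Dirichlet and $\ga$ reverses orientation, and $\operatorname{sgn}(\ga)=1$ otherwise. In the two cases respectively,
\[R_k(r)=\frac1{2\pi}\int_r^\infty\frac{\e^{\ii kt}\dd t}{\sqrt{t^2-r^2}}\qquad\text{and}\qquad R_k(r)=\frac1{2\pi}\int_r^\infty\frac{\e^{\ii kt}\dd t}{\sqrt{2\cosh t-2\cosh r}}.\]
In particular, $|R_k(r)|\leq C(1+|\log r|)$. As $r\to0$,
\begin{equation}\label{eq:zero}
-2\pi R_k(r)=\log r+\Psi(k)+\text{constant}+o(1),
\end{equation}
where $\Psi(k)=\log(-\ii k)$ in Case 1, and $\Psi(k)$ is the digamma function at $\frac12-\ii k$ in Case 2.

\begin{lemma}\label{lem:green}
For $\frac12\leq\operatorname{Im}k\leq1$ and $j\geq0$,
\[R_k(r)=\frac{\e^{\ii kr}\alpha(k,r)}{\sqrt{-8\pi\ii kS(r)}},\qquad|\partial_k^j\alpha(k,r)|\leq C_j|k|^{-j}\min\{1,|k|r\}^{1/4}.\]
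If $r\geq1$, then also $|\partial_k^j(\alpha(k,r)-1)|\leq C_j|k|^{-j-1}$.
\end{lemma}

\begin{proof}
Let $Ih(k)=\sqrt{-\ii k/\pi}\int_0^\infty\e^{\ii ku}u^{-1/2}h(u)\dd u$, so that $I1=1$. Substituting $t=r+u$ gives $\alpha=Ib$, where in both cases
\[b(u)^2=\frac{u/2}{S(u/2)}\cdot\frac{S(r)}{S(r+u/2)} .\]
Differentiation shows that $|(u\partial_u)^jb|\leq C_j\min\{1,r/u\}^{1/4}$, and that $|(u\partial_u)^j(b-1)|\leq C_ju$ for $r\geq1$. Suppose that $|(u\partial_u)^jh|\leq C_ju^s$ with $-\frac12<s\leq1$. Splitting the integral at $u=1/|k|$ and integrating by parts twice gives $Ih=O(|k|^{-s})$. The lemma follows, since $k\partial_kIh=-I(u\partial_uh)$.
\end{proof}

\begin{definition}
A sequence of measures $\om_K^0$ in the variable $k$ is oscillatory if the following holds. It is supported in $\{\ka+\ii\eta:K^c\leq|\ka|\leq K^3\}$, for some $\eta=\eta_K\in(\frac12,1]$, and $|\om_K^0|\leq K^C$. Moreover, $\int p\dd\om_K^0=O(K^{-m})$ for all $m$, whenever $|p^{(j)}(k)|\leq C_j|k|^{2-j}$ on the support for all $j\geq0$.
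\end{definition}

Taking $p=1$ and $p=z$, we see that an oscillatory sequence becomes admissible after we add atoms at $z=-K^2$ and $z=-2K^2$ whose masses are $O(K^{-m})$ for all $m$. These atoms contribute $o(1)$ to $\int\tau_n\dd\om_K$. Taking $p=\log(\la-z)$ proves Proposition \ref{prop:osc}-(1). Taking $p=\Psi$ shows that the identity element contributes $o(1)$ to $\ph_K$. Thus
\begin{equation}\label{eq:phi}
\ph_K(x)=\sum_{\ga\neq1}\operatorname{sgn}(\ga)\int R_k\big(d(x,\ga x)\big)\dd\om_K^0+o(1)\qquad\text{in }L^2(M).
\end{equation}
It remains to find oscillatory measures for which (2) and (3) hold.

\subsection{Proof of Proposition \ref{prop:osc} in Case 1}

Let $\ell\geq1$ be the length of a translation in $\Gamma$, and let $\chi\in C_c^\infty((1,2))$ have integral one. With $k=\ka+\ii$, set
\[\mathrm d\om_K^0=K^{-1}\chi(\ka/K)\sqrt{-8\pi\ii k\ell}\;\e^{-\ii k\ell}\dd\ka .\]
Integration by parts shows that this is oscillatory, and $|\om_K^0|\leq C\sqrt K$. By Lemma \ref{lem:green},
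\[\int R_k(r)\dd\om_K^0=\sqrt{\ell/r}\;\e^{\ell-r}\int\chi(s)\,\alpha(Ks+\ii,r)\,\e^{\ii Ks(r-\ell)}\dd s .\]
This tends to $\mathbf 1_{\{r=\ell\}}$. It is also bounded by $C\e^{-r}r^{-1/4}$ uniformly in $K$, as one integration by parts shows for $r\leq\frac12$. If $\ga$ is not a translation, then the set $\{x:d(x,\ga x)=\ell\}$ is null. By \eqref{eq:phi} and dominated convergence, $\ph_K$ tends in $L^2(M)$ to the number of translations of length $\ell$ in $\Gamma$. This proves (2).

Lemma \ref{lem:green} and \eqref{eq:images} give $\|G_z\|_{L^4(M^2)}^4\leq CK^{-2}\log K$ on the support of $\om_K^0$. By \eqref{eq:tau}, we have $\tau_n(z)\prec K^{-1}$ there for every $n\geq2$. Hence $\int\tau_n\dd\om_K^0\prec K^{-1/2}$, which proves (3). \qed

\section{Proof of Proposition \ref{prop:osc} in Case 2: Hyperbolic Surfaces}\label{sec:hyp}

\subsection{Proof Outline}

We use two classical results on closed hyperbolic surfaces.
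\begin{enumerate}
\item[(F1)] There is $c_0\in(0,1)$ such that $\#\{\ga:d(x,\ga y)\leq R\}=\pi\e^R/|M|+O(\e^{(1-c_0)R})$, uniformly in $x$ and $y$ \cite{LP}.
\item[(F2)] The number of primitive oriented closed geodesics of length at most $R$ is asymptotic to $\e^R/R$. The sum of their arclength measures on the unit tangent bundle, multiplied by $\e^{-R}$, converges weakly to the normalized Liouville measure. This measure is ergodic for the geodesic flow \cite{Bowen,Margulis}.
\end{enumerate}

Every $\ga\neq1$ has an axis and a translation length $L_\ga\geq c$. Let $\rho_\ga(x)$ be the signed distance from $x$ to the axis. Then
\begin{equation}\label{eq:disp}
\cosh d(x,\ga x)=\cosh L_\ga+a_\ga^2\sinh^2\rho_\ga(x),\qquad a_\ga^2=\cosh L_\ga\mp1\asymp\e^{L_\ga}.
\end{equation}
The minus sign applies when $\ga$ preserves orientation. Throughout this section, $T\to\infty$ and $K=\e^{2T}$.

\begin{lemma}\label{lem:comb}
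There is a smooth function $g=g_T\geq0$, supported in $[T,T+2]$, such that $|g^{(j)}|\leq C_jK^j$ for all $j\geq0$, $\|g\|_1\leq C\e^{-T}/T$, and
\begin{equation}\label{eq:potential}
\mc Pg(t):=\int_t^\infty\frac{g(r)\dd r}{\sqrt{r-t}}\leq C\e^{-T}\qquad\text{for all }t\in\R.
\end{equation}
Moreover, $\mc Pg(L_\ga)\geq c\e^{-T}$ whenever $L_\ga\in[T,T+1]$.
\end{lemma}

\begin{proposition}\label{prop:Phi}
Let $\Phi_T(x)=\sum_{\ga}g(d(x,\ga x))$.
\begin{enumerate}
\item The functions $\Phi_T$ are bounded in $L^2(M)$.
\item Every weak limit point of $\Phi_T$ as $T\to\infty$ is a positive constant.
\end{enumerate}
\end{proposition}

We prove these two results first. In Section \ref{sec:measure} we construct oscillatory measures with $\ph_K-\Phi_T\to0$, which gives Proposition \ref{prop:osc}-(2) along a subsequence. In Section \ref{sec:higher} we prove Proposition \ref{prop:osc}-(3).

\subsection{Proof of Lemma \ref{lem:comb}}

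Fix a nonzero $\beta\in C_c^\infty((0,1))$ with $0\leq\beta\leq1$, and let $b=\int\beta(u)u^{-1/2}\dd u$. The potential $\mc P$ of the spike $r\mapsto\beta(K(r-L))$ equals $b\e^{-T}$ at $L$, and it is at most $2\e^{-T}$ everywhere.

Go through the distinct lengths $L_\ga\in[T,T+1]$ in decreasing order. Select a length $L$, and add its spike, if the spikes already added have total potential less than $b\e^{-T}$ at $L$. Let $g$ be the final sum. The lower bound on $\mc Pg$ holds by construction. By (F2) there are at most $C\e^T/T$ spikes, which gives the bound on $\|g\|_1$.

An interval of length $1/K$ contains at most $C$ selected lengths. Indeed, when the smallest of them was selected, each of the others contributed at least $c\e^{-T}$ to the potential there. This gives the bounds on $g^{(j)}$.

Finally, fix $t$, and let $L$ be the smallest selected length with $L\geq t$, if there is one. The spikes that start at or after $L$ have smaller potential at $t$ than at $L$, where it is at most $2b\e^{-T}$. The only other spikes that contribute start in $(t-1/K,t)$, and there are at most $C$ of these. This proves \eqref{eq:potential}. \qed

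\subsection{Proof of Proposition \ref{prop:Phi}-(1)}

\subsubsection{Step 1. Reduction to One Curve}

We use the hyperboloid model $X\subset\R^3$, with the form $\langle\cdot,\cdot\rangle$ of signature $(-,+,+)$. Let $F$ be a compact fundamental domain that contains $o=(1,0,0)$. Let $\mc G$ be the set of $\ga$ that contribute to $\Phi_T$ on $F$. These satisfy $d(o,\ga o)=T+O(1)$, so $\#\mc G\leq C\e^T$. For $\ga\in\mc G$, the function
\[l_\ga(x)=\e^{-T/2}a_\ga\sinh\rho_\ga(x)=\langle x,v_\ga\rangle\]
is linear, with $v_\ga$ normal to the axis. By \eqref{eq:disp}, $|\nabla l_\ga|^2=\e^{-T}a_\ga^2\cosh^2\rho_\ga\asymp1$ on bounded subsets of $X$. The Euclidean norm of $v_\ga$ is therefore comparable to one.

Define $\tilde g$ by $\tilde g(\e^{-T}\cosh r)=g(r)$. Then $g(d(x,\ga x))=\tilde g(\e^{-T}\cosh L_\ga+l_\ga(x)^2)$. This change of variable is bi-Lipschitz on $[T-1,T+3]$, so $\mc P\tilde g\leq C\e^{-T}$. In particular, $\int_\R\tilde g(u+s^2)\dd s\leq C\e^{-T}$ for every $u$.

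By symmetry,
\[\Phi_T(x)^2\leq2\sum_{\ga\in\mc G}g\big(d(x,\ga x)\big)\sum_{\ga'\in\mc G}g\big(d(x,\ga'x)\big)\mathbf 1_{\{|\rho_{\ga'}(x)|\geq|\rho_\ga(x)|\}},\qquad x\in F.\]
We integrate the term $\ga$ by the coarea formula for $l_\ga$. A level curve of $l_\ga$ has constant geodesic curvature less than one, so it meets $F$ within an arc $\mc C$ of bounded length. It thus suffices to show that, for every $\ga\in\mc G$ and every such arc,
\begin{equation}\label{eq:arc}
\sum_{\ga'\in\mc G}I(\ga')\leq C,\qquad\text{where }I(\ga')=\int_{\mc C}g\big(d(x,\ga'x)\big)\mathbf 1_{\{|\rho_{\ga'}(x)|\geq|\rho_\ga(x)|\}}.
\end{equation}

\subsubsection{Step 2. Convexity Along the Curve}

Let $\delta(\ga')$ be the Euclidean distance from $v_{\ga'}$ to the line $\R v_\ga$. We claim that
\begin{equation}\label{eq:I}
I(\ga')\leq C\min\{1,\e^{-T}/\delta(\ga')\}.
\end{equation}
The bound by $C$ is clear, so suppose that $\delta(\ga')>0$. Parametrize $\mc C$ by arclength as $x(t)$. Let $n=\nabla\rho_\ga$ be its unit normal, and let $\varkappa=\tanh\rho_\ga$, which is constant on $\mc C$. Then $x''=x-\varkappa n$ and $n'=\varkappa x'$. The function $l(t)=l_{\ga'}(x(t))$ thus satisfies
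\[l'=\langle x',v_{\ga'}\rangle,\qquad l''=l-\varkappa\langle n,v_{\ga'}\rangle,\qquad l'''=(1-\varkappa^2)l'.\]
The frame $(x,x',n)$ stays in a compact set. Hence the linear map $v_{\ga'}\mapsto(l',l'')$ has rank two, with nonzero singular values bounded below. Its kernel is $\R v_\ga$, so $(l')^2+(l'')^2\geq c\,\delta(\ga')^2$.

At points where $|\rho_{\ga'}|\geq|\rho_\ga|$, we have
\[|\varkappa\langle n,v_{\ga'}\rangle|\leq\tanh|\rho_{\ga'}|\cdot|\nabla l_{\ga'}|=|l| .\]
Thus $ll''\geq\frac12(l'')^2$ there, and $u=l^2$ satisfies $u''=2(l')^2+2ll''\geq c\,\delta(\ga')^2$. These are the points where $|l|$ is at least a given constant. They form at most three intervals, because $l'$ has at most one zero.

Split each interval into two pieces on which $u$ is monotone. On each piece, convexity gives $|u'|\geq c\,\delta(\ga')\sqrt{u-\min u}$. Changing variables from $t$ to $u$, we get $I(\ga')\leq C\delta(\ga')^{-1}\sup\mc P\tilde g$. This proves \eqref{eq:I}.

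\subsubsection{Step 3. Counting Axes}

Let $\vartheta_+(\ga')$ and $\vartheta_-(\ga')$ be the angles of the attracting and repelling fixed points of $\ga'$, as seen from $o$. We claim that a square of side $\e^{-T/2}$ contains the pair $(\vartheta_+,\vartheta_-)$ for at most $C$ elements of $\mc G$.

The vector $p=(1,\cos\vartheta_+,\sin\vartheta_+)$ satisfies $\ga'p=\e^{L_{\ga'}}p$. Let $d=d(o,\ga'o)$, and let $\phi$ be the angle at $o$ between $\ga'o$ and $\vartheta_+$. Then
\[\cosh d-\sinh d\cos\phi=-\langle\ga'o,p\rangle=\e^{-L_{\ga'}}\leq1,\]
so $\phi\leq C\e^{-T/2}$. The same holds for $(\ga')^{-1}o$ and $\vartheta_-$. The square therefore determines the midpoints of the segments $[(\ga')^{-1}o,o]$ and $[o,\ga'o]$ up to a bounded distance. The element $\ga'$ maps the first midpoint to the second, so the claim follows from (F1).

If the axis of $\ga'$ has endpoints $\vartheta\pm\zeta$, then $v_{\ga'}$ is proportional to $(\cos\zeta,\cos\vartheta,\sin\vartheta)$. Up to finitely many symmetries, the condition $\delta(\ga')\leq\delta$ confines $\vartheta$ to an interval of length $C\delta$, and $\zeta$ to an interval of length $C\sqrt\delta$. For $\e^{-T}\leq\delta\leq C$, we deduce that
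\[\#\{\ga'\in\mc G:\delta(\ga')\leq\delta\}\leq C(1+\delta\e^{T/2})\sqrt\delta\,\e^{T/2}.\]
We sum \eqref{eq:I} over dyadic $\delta$ in this range and obtain
\[\sum_{\ga'}I(\ga')\leq C\sum_\delta\big(\e^{-T/2}\delta^{-1/2}+\delta^{1/2}\big)\leq C.\]
This is \eqref{eq:arc}. \qed

\subsection{Proof of Proposition \ref{prop:Phi}-(2)}

Let $h$ be Lipschitz on $M$. We group the elements of $\Gamma$ by conjugacy class, as in the Selberg trace formula. A class $[\ga]$ corresponds to an oriented closed geodesic, which covers a primitive one of length $L_\ga^0$. Use as coordinates the arclength $t$ along the axis and $s=\sinh\rho_\ga$. The area element is then $\mathrm ds\dd t$, and
\[\int_Mh\Phi_T=\sum_{[\ga]}\int_0^{L_\ga^0}\int_\R h(t,s)\,g\big(r_\ga(s)\big)\dd s\dd t,\qquad\cosh r_\ga(s)=\cosh L_\ga+a_\ga^2s^2 .\]
We have $|\mathrm ds/\mathrm dr|=\sinh r/(2a_\ga^2|s|)\leq C(1+s^2)/|s|$. Hence $\min\{1,|s|\}\,|\mathrm ds/\mathrm dr|\leq C\e^{(r-L_\ga)/2}$. By (F2),
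\[\sum_{[\ga]}L_\ga^0\int_\R\min\{1,|s|\}\,g\big(r_\ga(s)\big)\dd s\leq C\|g\|_1\sum_{L_\ga\leq T+2}L_\ga^0\,\e^{(T-L_\ga)/2}\leq\frac CT .\]
Up to an error $O(1/T)$, we may therefore replace $h(t,s)$ by $h(t,0)$. We may also discard the classes with $L_\ga<T-1$, since for them $|s|\geq c$ on the support of the integrand. Thus
\begin{equation}\label{eq:orbital}
\int_Mh\Phi_T=\sum_{T-1\leq L_\ga\leq T+2}w_\ga\int_0^{L_\ga^0}h(t,0)\dd t+O(1/T),
\end{equation}
where
\[w_\ga=\frac1{a_\ga}\int_{L_\ga}^\infty\frac{g(r)\sinh r\dd r}{\sqrt{\cosh r-\cosh L_\ga}}\asymp\mc Pg(L_\ga).\]
By Lemma \ref{lem:comb}, $w_\ga\leq C\e^{-T}$, and $w_\ga\geq c\e^{-T}$ if $L_\ga\in[T,T+1]$. The classes that are not primitive contribute $o(1)$.

The sum over primitive classes in \eqref{eq:orbital} is the integral of $h$ against a flow-invariant measure on the unit tangent bundle. By (F2), every limit point of these measures is nonzero and is bounded by a multiple of the Liouville measure. By ergodicity, it is a positive multiple of the Liouville measure, whose projection to $M$ is proportional to the area. \qed

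\subsection{The Oscillatory Measures}\label{sec:measure}

Let $\chi\in C_c^\infty((-2,2))$ be even and equal to one on $[-1,1]$. Let $D_0\asymp\e^{c_0T}$ and $D_1\asymp K^2$ be dyadic. For dyadic $D\in[D_0,D_1)$, put $\chi_D(\ka)=\chi(\ka/2D)-\chi(\ka/D)$. With $k=\ka+\ii\eta$ and $\eta=\frac12+\frac1T$, define
\[\mathrm d\nu_D=\frac{\chi_D(\ka)}{2\pi}\sqrt{-8\pi\ii k}\,\Big(\int\e^{-\ii kt}\sqrt{\sinh t}\,g(t)\dd t\Big)\dd\ka,\qquad\om_K^0=\sum_D\nu_D .\]
If $|p^{(j)}|\leq C_jD^{s-j}$ on the support of $\chi_D$, then integration by parts gives
\begin{equation}\label{eq:ibp}
\Big|\int\chi_D(\ka)p(k)\e^{\ii ku}\dd\ka\Big|\leq C_m\,\e^{-\eta u}D^{s+1}(1+D|u|)^{-m}\qquad\text{for all }m.
\end{equation}
Since $D_0\geq K^c$, this shows that $\om_K^0$ is oscillatory.

Let $J_D(u)=D(1+D|u|)^{-2}$. By \eqref{eq:potential}, $\int_Ig\leq C\e^{-T}|I|^{1/2}$ for every interval $I$. Therefore,
\begin{equation}\label{eq:gD}
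\|g*J_D\|_\infty\leq C\e^{-T}\sqrt D,\qquad\|g*J_D\|_1\leq C\e^{-T},\qquad\mc P(g*J_D)\leq C\e^{-T}.
\end{equation}
On the support of $g$, we have $\e^{\eta t}\sqrt{\sinh t}\leq C\e^T$. The Cauchy--Schwarz inequality and Plancherel's theorem then give
\begin{equation}\label{eq:mass}
|\nu_D|\leq CD\e^T\|g*J_D\|_2\leq CD^{5/4}.
\end{equation}

We now show that $\ph_K-\Phi_T\to0$. By Lemma \ref{lem:green},
\[\int R_k(r)\dd\om_K^0=\int\sqrt{\frac{\sinh t}{\sinh r}}\,g(t)\,\Big[\frac1{2\pi}\int\sum_D\chi_D(\ka)\,\alpha(k,r)\,\e^{\ii k(r-t)}\dd\ka\Big]\dd t .\]
If $r\geq c$ and $r\notin[T-1,T+3]$, then this is $O(K^{-m}\e^{-(1+1/T)r})$ for all $m$, by \eqref{eq:ibp}. Such $r$ contribute $o(1)$ to \eqref{eq:phi}. If $r\in[T-1,T+3]$, then we write
\[\sum_D\chi_D\,\alpha=1-\big(1-\chi(\ka/D_1)\big)-\chi(\ka/D_0)+\sum_D\chi_D\,(\alpha-1).\]
The first term gives $g(r)$ by Fourier inversion. The second gives $O(K^{-m})$, because $|g^{(j)}|\leq C_jK^j$. The third is at most $C\,g*J_{D_0}(r)$. So is the fourth, by Lemma \ref{lem:green}, \eqref{eq:ibp}, and the inequality $\sum_DD^{-1}J_D\leq CJ_{D_0}$.

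By (F1), a subinterval of $[T-1,T+3]$ of length $1/D_0$ contains at most $C\e^T/D_0$ of the distances $d(x,\ga x)$. The sum of $g*J_{D_0}$ over all such distances in $[T-1,T+3]$ is thus at most $C\e^T\|g\|_1\leq C/T$. By \eqref{eq:phi}, $\ph_K-\Phi_T\to0$ in $L^2(M)$.

\subsection{The Higher-Order Terms}\label{sec:higher}

Since $D\geq K^c$, Proposition \ref{prop:osc}-(3) follows once we show that
\begin{equation}\label{eq:goal}
\int\tau_n\dd\nu_D\prec D^{-1/8}\qquad\text{for every }n\geq2 .
\end{equation}
On the support of $\nu_D$ we have $|z|\asymp D^2$. For $n\geq4$, \eqref{eq:goal} therefore follows from \eqref{eq:tau} and \eqref{eq:mass}.

\subsubsection{Step 1. The Third Order}

By \eqref{eq:mass}, it suffices to prove that $\tau_3(z)\prec D^{-3/2}$. Write $G=G_z$. By (F1), the sum of $(1+r)\e^{-(1+1/T)r}$ over the distances $r=d(x,\ga y)$ is at most $CT^2$. Lemma \ref{lem:green} then gives $\|G\|_{L^4(M^2)}\prec D^{-1/2}$. Hence the kernel $G(x,y)G(y,w)G(w,x)$ has $L^2(M^3)$ norm at most $\|G\|_{L^4}^3\prec D^{-3/2}$.

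This bounds every term in the Wick expansion of $\tau_3$ that has no contraction. The only other term is $3\sigma^2\xi_\eps(Y)$, where
\[Y(x)=\iint G(x,y)\,q_{2\eps}(y,w)G(y,w)\,G(w,x)\dd y\dd w .\]
The identity $G_z=G_{-1}+(z+1)G_zG_{-1}$ and the logarithmic singularity of $G_{-1}$ give $\|G(\cdot,w)-G(\cdot,y)\|_4\leq C|z|\,d(y,w)^{1/2}$. Replacing $G(w,x)$ by $G(y,x)$ thus changes $Y$ by at most $K^C\eps^{1/8}$ in $L^2$. This is negligible if $A$ is large.

Next, expand $\int q_{2\eps}(y,w)G(y,w)\dd w$ by \eqref{eq:images}, after unfolding the integral to $X$. The identity element contributes a number $s_0=O(\log K)$, which does not depend on $y$ because $X$ is homogeneous. The other elements contribute $O(T^2D^{-1/2})$. Since $\int|G(x,y)|^2\dd y\leq C/D$, we obtain
\[\|Y-s_0\,\partial_zG_z(x,x)\|_2\prec D^{-3/2},\]
where $\partial_zG_z(x,x)=\int G(x,y)^2\dd y$. Finally, we apply $\partial_z=(2k)^{-1}\partial_k$ to \eqref{eq:images}. The identity element contributes $O(D^{-2})$ by \eqref{eq:zero}. The others contribute $O(T^2D^{-3/2})$ by Lemma \ref{lem:green}. Thus $\|Y\|_2\prec D^{-3/2}$, as required.

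\subsubsection{Step 2. The Second Order}

By \eqref{eq:tau}, we must bound $\int G_z(x,y)^2\dd\nu_D$ in $L^2(M^2)$. Expand both factors by \eqref{eq:images}, and write $r=d(x,\ga y)$ and $r'=d(x,\ga'y)$. We apply Lemma \ref{lem:green} and \eqref{eq:ibp}. The terms with $r+r'\notin[T-1,T+3]$ have total norm $O(K^{-m})$ for all $m$. The sum of the others is bounded by a constant times
\[\Sigma(x,y)=\frac{\e^{T/2}}{\sqrt D}\sum_{\ga,\ga'}\frac{g_D(r+r')}{\sqrt{\sinh r\sinh r'}},\qquad g_D=\mathbf 1_{[T-1,T+3]}\cdot(g*J_D).\]
By (F1) and \eqref{eq:gD}, $\Sigma(x,y)\leq CT\,d_M(x,y)^{-1/2}$, where $d_M$ is the distance in $M$. Thus $\|\Sigma\|_3\leq CT$.

To estimate $\|\Sigma\|_1$, we unfold the integral over $y$:
\[\int_M\Sigma(x,y)\dd y=\frac{\e^{T/2}}{\sqrt D}\sum_\ga\int_X\frac{g_D(r+r')}{\sqrt{\sinh r\sinh r'}}\dd y,\qquad r=d(x,y),\quad r'=d(\ga x,y).\]
For $\ga=1$, the integral is $\pi\|g_D\|_1\leq C\e^{-T}$. For $\ga\neq1$, let $R=d(x,\ga x)\geq c$, and use the coordinates $t=r+r'\geq R$ and $u=r-r'\in[-R,R]$. By the hyperbolic law of cosines, the area measure becomes
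\[\frac{\sinh r\sinh r'\dd t\dd u}{\sqrt{(\cosh t-\cosh R)(\cosh R-\cosh u)}} .\]
We have $\sinh r\sinh r'\leq\e^t$ and $\cosh t-\cosh R\geq c\e^t\min\{1,t-R\}$. The integral in $u$ of $(\cosh R-\cosh u)^{-1/2}$ is at most $C(1+R)\e^{-R/2}$. By \eqref{eq:gD}, the term $\ga$ is therefore at most
\[C(1+R)\e^{-R/2}\big(\mc Pg_D(R)+\|g_D\|_1\big)\leq C(1+R)\e^{-R/2}\e^{-T},\]
and it vanishes if $R>T+3$. Summing with (F1) gives $\|\Sigma\|_1\leq CTD^{-1/2}$. By interpolation,
\[\|\Sigma\|_2\leq\|\Sigma\|_1^{1/4}\|\Sigma\|_3^{3/4}\leq CTD^{-1/8}.\]
This proves \eqref{eq:goal}, and with it Proposition \ref{prop:osc} and Theorem \ref{thm:main}. \qed

\end{document}
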